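\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fs}{\mathsf{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf An irreducibility criterion for tensor products\\ over the queer Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
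\maketitle

\begin{abstract}
The Yangian $\Y(\q_n)$ acts in every tensor product of modules over the queer
Lie superalgebra $\q_n$. We determine when such a product is irreducible, for
any $n$ and any number of factors, in a class of finite-dimensional modules which
contains all polynomial and all typical irreducible modules. As a corollary,
an induction product of evaluation modules over the degenerate affine Sergeev
algebra is irreducible exactly when the sets of parts of the
corresponding strict partitions are nested.
\end{abstract}

\section{Introduction}

The Yangian $\Y(\q_n)$ of the queer Lie superalgebra was introduced by
Nazarov; see \cite{N99}. Like $\Y(\gl_n)$, it has a coproduct and an evaluation
homomorphism onto the enveloping algebra. Hence it acts in every product
\begin{equation}\label{prod}
L(\la^{(1)})\ot\cdots\ot L(\la^{(k)})
\end{equation}
of finite-dimensional irreducible $\q_n$-modules. The factors may have odd
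automorphisms, and then \eqref{prod} can split into isomorphic summands
already over $\U(\q_n)^{\ot k}$. The problem is to decide when
an irreducible summand remains irreducible over the Yangian.

For $\Y(\gl_n)$ the answer is known. Nazarov and Tarasov~\cite{NT} proved
the binary property, which reduces the problem to two factors, and
Molev~\cite{M} showed that two factors give an irreducible module exactly
when two sets built from the highest weights are non-crossing.
Leclerc, Nazarov and Thibon~\cite{LNT} found the same condition
for induction products of evaluation modules over affine Hecke algebras.
Recently Futorny, Li and Zhang~\cite{FLZ} obtained a criterion for
$\Y(\gl_{m|n})$. It covers two factors which are covariant or essentially
typical, and any number of covariant factors.
For the queer Yangian, the case $n=1$ was settled by Poletaeva and
Serganova~\cite{PoS}. To our knowledge, no criterion was available for $n\geq 2$,
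even for two polynomial modules. One obstacle is that $\Y(\q_n)$ has no shift
automorphisms. Its evaluation modules therefore carry no spectral
parameter, and the usual $R$-matrix arguments do not apply to them directly.

In this paper we solve the problem for all $n$ and $k$, provided that no single
weight $\la^{(r)}$ has two opposite nonzero entries. This includes
all polynomial modules, their duals and all typical modules. The remaining
atypical weights are not treated. The criterion is Theorem~\ref{thm:main}.
It implies the binary property, and it differs from the one for $\gl_n$
in an essential way: for two weights with zero entries,
non-crossing is replaced by inclusion. This leads to a spin analog of the
theorem of Leclerc, Nazarov and Thibon; see Corollary~\ref{cor:ser}.

The proof uses a spectral parameter only in the vector representation.
Adapting arguments of Kang, Kashiwara, Kim and Oh~\cite{KKKO1,KKKO2}, we show
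that certain simultaneous changes of the highest weights preserve
the property of being a multiple of one irreducible module.
These changes come from maximal powers of the translation functors
of Penkov and Serganova~\cite{PeS} and Brundan~\cite{B}. The use of maximal
powers is familiar for affine Hecke algebras and $p$-adic groups;
cf.~\cite{GV,LM}. We then connect each product either with one that is
evidently irreducible, or with one that admits a homomorphism ruling this out.

\section{The queer Yangian and evaluation modules}

All algebras, modules and submodules are $\ZZ_2$-graded, and tensor products obey
the sign rule. Homomorphisms may be even or odd. In particular, modules which differ
by a change of parity are regarded as isomorphic.

Let $V=\C^{n|n}$ have the basis $v_i$, $i=\pm1,\dots,\pm n$, where the parity
$\bar\imath$ of $v_i$ is $0$ for $i>0$ and $1$ for $i<0$.
With $E_{ij}$ the matrix units, set
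\[
J=\sum_i(-1)^{\bar\imath}E_{i,-i},\qquad
P=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\ot E_{ji},\qquad F_{ij}=E_{ij}+E_{-i,-j}.
\]
Then $J^2=-1$, the operator $P$ is the flip of $V\ot V$, and the $F_{ij}$ span
the supercommutant $\q_n$ of $J$. We recall some facts from \cite[Section~2]{N99}.
The Yangian $\Y=\Y(\q_n)$ is generated by the coefficients of the series
$T_{ij}(u)=\delta_{ij}+\sum_{r\geq1}T_{ij}^{(r)}u^{-r}$. For
$T(u)=\sum E_{ij}\ot T_{ij}(u)$, the relations are $T_{ij}(-u)=T_{-i,-j}(u)$ and
\begin{equation}\label{RTT}
\begin{gathered}
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v),\\
R(u,v)=1-\frac{P}{u-v}+\frac{PJ_1J_2}{u+v}.
\end{gathered}
\end{equation}
Write $T_W(u)$ for the action of $T(u)$ in $V\ot W$. The coproduct is given by
$T_{W\ot W'}(u)=T_W(u)\,T_{W'}(u)$. All our $\Y$-modules are finite-dimensional,
with $T_W(u)$ rational in $u$. For $z\in\C$, the assignment $T(u)\mapsto R(u,z)$
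makes $V$ into an irreducible $\Y$-module $V(z)$.

The elements $T^{(1)}_{ij}$ generate a Hopf subalgebra $\U(\q_n)$.
The \emph{evaluation homomorphism} $\Y\to\U(\q_n)$ is identical on it and is given by
\[
T(u)\mapsto 1-\Om\,u^{-1},\qquad \Om=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\ot F_{ji}.
\]
We use it to regard $\q_n$-modules as $\Y$-modules. For a $\q_n$-module $W$, the
operator $\Om$ on $V\ot W$ commutes with $\q_n$ and anticommutes with $J\ot1$.
For $W=V$ it equals $P-PJ_1J_2$.

The Cartan subalgebra $\h$ is spanned by the $F_{ii}$ and the odd elements
$\xi_i=F_{i,-i}$, $1\leq i\leq n$. The $\xi_i$ anticommute with each other, and
$\xi_i^2=F_{ii}$. For $\la\in\C^n$ let $\Delta(\la)$ be the Verma module induced from the
irreducible $\h$-module of weight $\la$, and let $L(\la)$ be its irreducible quotient.
On their highest weight space, $\xi_i$ vanishes if $\la_i=0$.
The module $L(\la)$ has an odd automorphism exactly when the number of nonzero
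entries of $\la$ is odd. It is finite-dimensional exactly when $\la$ is
\emph{dominant}: for each $i<n$, either $\la_i-\la_{i+1}\in\ZZ_{>0}$ or
$\la_i=\la_{i+1}=0$; see \cite{P,CW}. We denote the standard basis of $\C^n$
by $\ve_1,\dots,\ve_n$ and put $\la^*=(-\la_n,\dots,-\la_1)$.

We shall need two symmetries. Let $\tau(X)$ be the transpose of $X\in\End V$ if $X$ is even,
and $\sqrt{-1}$ times the transpose if $X$ is odd. Then $\tau$ is an
anti-automorphism of the superalgebra $\End V$, and $\tau\ot\tau$ fixes $R(u,v)$.
Moreover, $R(u,v)R(-u,-v)$ is a scalar. Hence
\[
\sigma:T(u)\mapsto(\tau\ot{\rm id})\,T(u),\qquad
\omega:T(u)\mapsto(\tau\ot{\rm id})\,T(-u)
\]
define an anti-automorphism and an automorphism of $\Y$, respectively.
Let $W^\sigma$ be the dual space of $W$ with the action given by $\sigma$, and let
$W^\omega$ be the twist of $W$ by $\omega$. Both operations reverse the order
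of tensor factors and preserve evaluation modules.
Comparing weights, and using the invariance of $R(u,v)$, we get for dominant $\la$
\[
L(\la)^\sigma\simeq L(\la),\qquad L(\la)^\omega\simeq L(\la^*),\qquad V(z)^\sigma\simeq V(z).
\]

\begin{lem}\label{lem:pair}
There is a nondegenerate pairing $V(z)\ot V(-z)^\omega\to\C$ which is
a homomorphism of $\Y$-modules.
\end{lem}

\begin{proof}
Put $\beta(v_i\ot v_j)=(-\sqrt{-1})^{\bar\imath}\,\delta_{ij}$, so that
$\beta\circ(1\ot X)=\beta\circ(\tau(X)\ot1)$. Label the auxiliary copy of $V$ by $0$.
Applying $\tau^{-1}$ in this copy to $\beta\, T_{V(z)\ot V(-z)^\omega}(u)$ gives
\[
\beta\,R_{02}(-u,-z)\,R'_{01}(u,z)=\beta\,R'_{01}(-u,-z)\,R'_{01}(u,z),
\qquad R'=({\rm id}\ot\tau)R.
\]
This equals $\beta$ by the identity $R'(-u,-z)R'(u,z)=1$ from
\cite[proof of Proposition~3.1]{N99}. That identity is independent of the choice of
the anti-automorphism $\tau$, as any two choices differ by an automorphism.
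\end{proof}

For a family $\La=(\la^{(1)},\dots,\la^{(k)})$ of dominant weights, denote the
module \eqref{prod} by $M(\La)$. Over $\U(\q_n)^{\ot k}$ it is a direct sum of
$2^{\lfloor s/2\rfloor}$ copies of an irreducible module $L(\La)$, where $s$ is the number
of factors with an odd automorphism. We call $L(\La)$ the \emph{reduced tensor product}.

Let $A_\la$ be the set of entries of $\la$, and let $A_\La$ be the union of the
sets $A_{\la^{(r)}}$. A subset of $\C$ is \emph{admissible} if it does not contain two
opposite nonzero numbers. A weight $\la$ is \emph{admissible} if it is dominant and
$A_\la$ is admissible. Strict partitions, completed by zeros, are admissible, and
so are all typical dominant weights.

Order each coset of $\ZZ$ in $\C$ by real parts. As in \cite{LNT,M}, disjoint
sets $A,B$ \emph{cross} if some coset contains four numbers $x_1<x_2<x_3<x_4$
which belong alternately to $A$ and $B$, starting with either set.
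We call admissible weights $\la$ and $\mu$ \emph{compatible} if
\begin{itemize}
\item[(i)] the set $A_\la\cup A_\mu$ is admissible;
\item[(ii)] the sets $A_\la\setminus A_\mu$ and $A_\mu\setminus A_\la$ do not cross;
\item[(iii)] if $0\in A_\la\cap A_\mu$, then $A_\la\subset A_\mu$ or $A_\mu\subset A_\la$.
\end{itemize}
A family is compatible if any two of its members are.

\begin{thm}\label{thm:main}
Let $\La$ be a family of admissible weights. The $\Y(\q_n)$-module $L(\La)$ is
irreducible if and only if $\La$ is compatible.
\end{thm}

For example, the strict partitions $(3)$ and $(2,1)$ give an irreducible module for
$n=2$ and a reducible one for every $n\geq3$. Sections~\ref{sec:vec}--\ref{sec:top}
prepare the proof, which is given in Section~\ref{sec:proof}.

\section{Powers of the vector representation}\label{sec:vec}

A nonzero module is \emph{isotypic} if it is a direct sum of copies of one irreducible
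module, called its \emph{constituent}. A module is \emph{generated} by $W$ if it is
a quotient of a direct sum of copies of $W$, and \emph{cogenerated} by $W$ if it
embeds in such a sum. These two relations are transitive and are preserved
by tensor multiplication.

The \emph{support} in $W$ of a subspace $X\subset W\ot U$ is the least subspace $W'$
with $X\subset W'\ot U$. The support in $U$ is defined in the same way.

\begin{lem}\label{lem:supp}
The supports of a $\Y$-submodule $X\subset W\ot U$ are submodules.
\end{lem}

\begin{proof}
The operator $T_W^{(r)}+\sum_{s<r}T_W^{(s)}T_U^{(r-s)}$ preserves $V\ot X$.
If the $T_W^{(s)}$ with $s<r$ preserve $V\ot W'$, it follows that $T_W^{(r)}$ maps
$V\ot X$ into $V\ot W'\ot U$, and so preserves $V\ot W'$. Now use induction on $r$.
The other support is treated likewise.
\end{proof}

The next proof adapts arguments of \cite{KKKO1,KKKO2}. The new feature is that for
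$z=0$ the leading term of the $R$-matrix is not a multiple of the flip.

\begin{prop}\label{prop:sand}
Let $U=V(z)^{\ot m}$ and let $S$ be an irreducible $\Y$-module. All irreducible
quotients of $U\ot S$ are isomorphic to one module $U*S$. Every nonzero module which is
generated by $U\ot S$ and cogenerated by $S\ot U$ is isotypic with constituent $U*S$.
\end{prop}

\begin{proof}
By \eqref{RTT}, the operator $T_W(v)^{-1}$ followed by the flip is a homomorphism
$V(v)\ot W\to W\ot V(v)$, depending rationally on $v$. Composing $m$ such maps we get
\[
\rho_W(t):V(z+t)^{\ot m}\ot W\to W\ot V(z+t)^{\ot m},
\]
which we expand as a Laurent series in $t$. It induces the corresponding maps
for all subquotients of $W$, and $\rho_{W\ot W'}=(1\ot\rho_{W'})(\rho_W\ot1)$.
The leading coefficient of $\rho_S$ is a nonzero homomorphism $r:U\ot S\to S\ot U$.

Let $C\subset\End_{\Y}U$ be the algebra generated by $J_1,\dots,J_m$ if $z=0$, and
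let $C=\C$ otherwise. The leading coefficient of $R(z+t,z)$ is the invertible
operator $-P(1-J_1J_2)$ in the first case, and $-P$ in the second.
Hence the leading coefficient $c$ of $\rho_U$ is an invertible element of $C\ot C$.
Therefore $\rho_{S\ot U}$ and $\rho_{U\ot S}$ begin with the same power $t^d$, with the
respective coefficients
\[
(1\ot c)(r\ot1)\qquad\text{and}\qquad(1\ot r)(c\ot1).
\]

Let $X$ be an isotypic component of the socle of $S\ot U$. The first coefficient maps
$U\ot X$ into $X\ot U$. Since $X$ is stable under $C$, we get
$(r\ot1)(U\ot X)\subset X\ot U$. The support of $X$ in $S$ is $S$ by
Lemma~\ref{lem:supp}, so $X$ contains the image of $r$. Thus $X$ is the
whole socle. Denote its constituent by $U*S$.

Let $S'$ be an irreducible quotient of $U\ot S$, and let $K$ be the intersection
of the kernels of all homomorphisms $U\ot S\to S'$. Since $K$ is stable under $C$,
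the second coefficient gives $U\ot r(K)\subset K\ot U$. As $K$ is proper, the support of
$r(K)$ in $S$ is proper, and so $r(K)=0$. The image of $r$ is therefore a quotient of
the isotypic module $(U\ot S)/K$. Hence $S'\simeq U*S$, and $K$ is the radical of $U\ot S$.

The coefficient of $t^d$ in $\rho_W$ vanishes for $W=K$, because $r(K)=0$.
It does not vanish for $W=X$, because $X$ has support $S$. So $U*S$ is not a
composition factor of $K$. Consequently it is not a composition factor of the radical
of any module generated by $U\ot S$. On the other hand, it is contained in every
nonzero submodule of a module cogenerated by $S\ot U$.
A module with both properties thus has zero radical, and the claim follows.
\end{proof}

\section{Translations}\label{sec:tr}

For $a\in\C\setminus\{-1\}$ we define an operation $f_a$ on admissible weights.
\begin{itemize}
\item If $a\ne0$, then $f_a$ raises by one each entry $x\in\{a,-1-a\}$ such that
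$x+1\notin A_\la$.
\item If $-1\in A_\la$, then $f_0$ replaces $-1$ by $1$ and reorders the entries.
If $0\in A_\la$ and $\pm1\notin A_\la$, it replaces the first zero by $1$.
Otherwise $f_0\la=\la$.
\end{itemize}
Put $e_a\la=(f_a\la^*)^*$. Thus for $a\neq0$ the operation $e_a$ lowers by one each entry
$x\in\{a+1,-a\}$ with $x-1\notin A_\la$. If $a\ne0$ and $f_a\la\ne\la$,
then admissibility shows that $\la$ has no entries $a+1$ or $-a$.
It follows that these operations preserve admissibility, and that
\[
f_af_a=f_ae_a=f_a,\qquad e_ae_a=e_af_a=e_a.
\]
Also, a weight without zero entries is fixed by at least one of $e_a$ and $f_a$.

\begin{prop}\label{prop:one}
Let $\la$ be admissible and $z^2=a(a+1)$. Let $m$ be the sum of the entries of $f_a\la-\la$.
There are homomorphisms of $\Y$-modules
\[
V(z)^{\ot m}\ot L(\la)\twoheadrightarrow L(f_a\la)\hookrightarrow L(\la)\ot V(z)^{\ot m}.
\]
If $f_a\la=\la$, then $V(z)\ot L(\la)\simeq L(\la)\ot V(z)$.
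\end{prop}

\begin{proof}
For a $\q_n$-module $W$ in category $\mathcal O$, let $\Fs W$ be the generalized eigenspace
of $\Om$ in $V\ot W$ for the eigenvalue $z$. The functor $\Fs$ is exact.
We recall its effect on Verma modules; cf.~\cite{HKS,BD}.
The module $V\ot\Delta(\nu)$ has an $\Om$-stable filtration whose $i$-th factor is induced
from the $\h$-module $(\C v_i\oplus\C v_{-i})\ot\Delta(\nu)_\nu$ of weight $\nu+\ve_i$.
On this $\h$-module $\Om$ acts as
\[
(E_{ii}-E_{-i,-i})\ot F_{ii}+(E_{-i,i}-E_{i,-i})\ot\xi_i,
\]
since the contributions of the indices $j$ and $-j$ with $0<j<i$ cancel.
This operator has square $\nu_i(\nu_i+1)$ and anticommutes with $J\ot1$.
Call the passage from $\nu$ to $\nu+\ve_i$ a \emph{step} if $\nu_i\in\{a,-1-a\}$.
Then $\Fs\Delta(\nu)$ is filtered by Verma modules whose weights
are obtained from $\nu$ by one step.

Hence every irreducible quotient of $\Fs^lL(\la)$ has a dominant highest weight obtained
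from $\la$ by $l$ steps. For $l=m$ the only such weight is $f_a\la$.
If $f_a\la=\la$, there is no such weight for $l=1$. In that case $\Fs L(\la)=0$, so
$z-\Om$ is invertible on $V\ot L(\la)$, and by \eqref{RTT} it gives the
required isomorphism.

Next we show that $\Fs^mL(\la)\ne0$. Put $D=\prod_{i<j}(1+x_j/x_i)(1-x_j/x_i)^{-1}$
and let $\psi(x^\nu)=\sum x^{\nu+\ve_i}$, summed over all steps from $\nu$.
Expanding in Verma characters, write $\ch L(\la)=D\chi$, where $\chi$ is a series with highest
monomial $x^\la$. The above description and exactness give
\[
\ch\Fs^mL(\la)=\kappa^mD\,\psi^m(\chi),
\]
where $\kappa=1$ if $z\neq0$ and $\kappa=2$ if $z=0$. For $n=1$, the nontrivial Jordan
chains of $\psi$ are $a\to a+1$ and $-1-a\to-a$ if $a\ne0$, and $-1\to0\to1$ if $a=0$.
So for every $n$ the operator $\psi$ is the raising operator of an
$\mathfrak{sl}_2$-action, for which the monomials are weight vectors and split into bases of
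finite-dimensional submodules. If $m>0$, then $x^\la$ has weight $-m$, except when $a=0$ and $m=1$.
Since $\psi^m$ is injective on vectors of weight $-m$, we get $\psi^m(\chi)\ne0$.
In the exceptional case, any weight other than $\la$ from which $f_0\la$ is
reached by one step is higher than $\la$. So $x^{f_0\la}$ occurs in $\psi(\chi)$.

Now consider $V\ot V\ot W$, with the copies of $V$ labeled $0$ and $1$.
Let $\Om_0$ and $\Om_1$ denote $\Om$ acting in the respective copy and in $W$.
Since $J_0$ anticommutes with $\Om_0$,
\[
R_{01}(u,z)(u-\Om_0)=u-\Om_0-(P-PJ_0J_1)
-(z-\Om_1)\Big(\frac{P}{u-z}+\frac{PJ_0J_1}{u+z}\Big).
\]
Thus the cokernel of $z-\Om$ on $V\ot W$, regarded as an evaluation module, is a
quotient of the $\Y$-module $V(z)\ot W$. Take this cokernel $m$ times, starting with $L(\la)$.
The result is the joint cokernel of $m$ commuting operators on $V^{\ot m}\ot L(\la)$, whose
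joint generalized kernel is $\Fs^mL(\la)$. It is therefore a nonzero quotient of
$\Fs^mL(\la)$, and so it maps onto $L(f_a\la)$. This gives the surjection.
Applying $\sigma$ gives the injection.
\end{proof}

\begin{cor}\label{cor:step}
If $\la$ and $\nu=\la+\ve_i$ are admissible and $z^2=\la_i(\la_i+1)$, there are homomorphisms
$V(z)\ot L(\la)\twoheadrightarrow L(\nu)\hookrightarrow L(\la)\ot V(z)$.
\end{cor}

\begin{proof}
If $\la_i\ne-1$, then $\nu=f_{\la_i}\la$. If $\la_i=-1$, then $\la=e_0\nu$, and
Proposition~\ref{prop:one} for $\nu^*$, twisted by $\omega$, gives
$L(\la)\hookrightarrow V(0)^\omega\ot L(\nu)$. Lemma~\ref{lem:pair} turns this into a nonzero
homomorphism $V(0)\ot L(\la)\to L(\nu)$. Now apply $\sigma$.
\end{proof}

We let $f_a$ and $e_a$ act on a family by acting on all its members.

\begin{prop}\label{prop:move}
Let $\La$ be a family of admissible weights. If $M(\La)$ is isotypic, then so
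are $M(f_a\La)$ and $M(e_a\La)$.
\end{prop}

\begin{proof}
Let $U=V(z)^{\ot m}$, where $z^2=a(a+1)$ and $m$ is the total increase of the entries
under $f_a$. There are homomorphisms
\begin{equation}\label{UM}
U\ot M(\La)\twoheadrightarrow M(f_a\La)\hookrightarrow M(\La)\ot U.
\end{equation}
Indeed, by Proposition~\ref{prop:one} some copies of $V(z)$ change the first factor into
$L(f_a\la^{(1)})$. The remaining copies pass through this module, since $f_af_a=f_a$.
Continuing in this way gives the surjection. The injection is obtained by applying
$\sigma$ to the surjection for the reversed family. If $M(\La)$ has constituent $S$, then
$M(f_a\La)$ is isotypic with constituent $U*S$ by Proposition~\ref{prop:sand}.
For $e_a$, twist by $\omega$.
\end{proof}

Suppose that $A_\La$ is admissible, $x\in A_\La\setminus\{0,-1\}$ and $x+1\notin A_\La$.
Then $f_x$ raises all entries $x$ and $-1-x$ to unoccupied values, and $e_x$ undoes this.
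We call such a change, or its inverse, a \emph{shift}.
Shifts preserve the admissibility of $A_\La$, the zero entries and the relative order of the
entries in each coset. So they affect neither the compatibility of $\La$ nor
the property that $M(\La)$ is isotypic.

By shifts we can arrange that $\pm1\notin A_\La$: move the nonzero integer entries away from
zero, in decreasing order of absolute value. We can also give all non-integer entries
positive real parts. Indeed, while there is such an entry $x$ with ${\rm Re}\,x\leq0$,
raise the last member of the string $x,x+1,\dots$ in $A_\La$. This terminates, because that member has
real part less than $kn$ and no entry is ever lowered.

\section{The highest weight space}\label{sec:top}

For a family $\La$ of dominant weights, let $\Dc\subset\Ac$ be the images of $\Y$ and
$\U(\q_n)^{\ot k}$ in $\End M(\La)$. The superalgebra $\Ac$ is simple.
The projection $\pi$ onto the highest weight space
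of $M(\La)$ is a polynomial in the $F_{ii}$, so $\pi\in\Dc$. Put
\[
\varphi_\La(y)=\tr(\pi y)/\tr\pi,\qquad y\in\U(\q_n)^{\ot k}\ \text{ or }\ y\in\Y,
\]
where $\tr$ is the ordinary trace. A nonempty product of distinct elements $\xi_i$ has
trace zero on the highest weight space of $L(\la)$. Hence, by the
Poincar\'e--Birkhoff--Witt theorem, $\varphi_\La(y)$ is a polynomial in the entries of $\La$
for each fixed $y$.

\begin{lem}\label{lem:order}
If $M(\la,\mu)$ is isotypic, then $M(\mu,\la)$ is isotypic with the same constituent.
\end{lem}

\begin{proof}
The module $M(\mu,\la)\simeq M(\la,\mu)^\sigma$ is isotypic. First let the entries be integers with
$\mu_n>\la_1$ and $\la_n>0$. Applying $f_0,f_1,\dots,f_{\la_i-1}$ successively for
$i=1,\dots,n$ transforms $(0,\mu)$ into $(\la,\mu)$, and $(\mu,0)$ into $(\mu,\la)$.
Both initial products equal $L(\mu)$. By the proof of Proposition~\ref{prop:move},
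the two final products are isotypic with the same constituent. So
$\varphi_{(\la,\mu)}=\varphi_{(\mu,\la)}$ on $\Y$ for these pairs, and by Zariski density for
all pairs. If the two constituents in the lemma were different, some element of $\Y$ would act
as $1$ in one of them and as $0$ in the other, contradicting this equality.
\end{proof}

The calculation with the $\xi_i$ in the next proof is a version of the result for
$n=1$ in \cite[Section~4.3]{PoS}.

\begin{lem}\label{lem:full}
If $A_\La$ is admissible and $M(\La)$ is isotypic, then $\Dc=\Ac$. In particular,
$L(\La)$ is irreducible over $\Y$.
\end{lem}

\begin{proof}
Fix $i>0$ and put $a_r=\la_i^{(r)}$. Let $\eta_r$ be the operator by which $\xi_i$, taken in the
$r$-th factor, acts on $\pi M(\La)$. The element $T_{ii}^{(2)}$ acts in $M(\La)$ as
$\sum_{r<s}\sum_lF_{li}^{[r]}F_{il}^{[s]}$, where the superscripts indicate the factors.
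So on $\pi M(\La)$ we have
\begin{equation}\label{T2}
T_{ii}^{(2)}=\sum_{r<s}(a_ra_s+\eta_r\eta_s),\qquad
[T_{ii}^{(2)},\eta_p]=2a_p\Big(\sum_{r<p}\eta_r-\sum_{r>p}\eta_r\Big).
\end{equation}
Omit the indices with $a_r=0$, for which $\eta_r=0$. We claim that $\sum\eta_r$ and its iterated
commutators with $T_{ii}^{(2)}$ span the same space as the $\eta_r$. Otherwise, the transposed
operator has an eigenvector $(y_r)$ with $\sum y_r=0$ and some eigenvalue $2\gamma$.
The partial sums $Y_p=y_1+\dots+y_p$ then satisfy
\[
(\gamma-a_p)\,Y_p=(\gamma+a_p)\,Y_{p-1}.
\]
Take the first $p$ with $Y_p\ne0$ and the first $s>p$ with $Y_s=0$. Then
$a_p=\gamma=-a_s$, contrary to admissibility.

Thus all the $\eta_r$, for all $i$, belong to $\pi\Dc\pi$. They generate $\pi\Ac\pi$, and so
$\pi\Ac\pi\subset\Dc$. Since $M(\La)$ is isotypic, $\Dc$ is simple and $1\in\Dc\pi\Dc$.
Therefore $\Ac\subset\Dc\pi\Ac\pi\Dc\subset\Dc$.
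\end{proof}

\begin{lem}\label{lem:int}
Fix $k$. If $M(\La)$ is isotypic for all compatible families of $k$ weights with integer
entries, then it is isotypic for all compatible families of $k$ weights.
\end{lem}

\begin{proof}
After shifts, the non-integer entries of $\La$ have positive real parts. Suppose they lie in
$c$ cosets. For $t\in\C^c$, let $\La(t)$ be obtained by adding $t_l$ to all entries in the $l$-th
coset. These weights are dominant. The dimension of $M(\La(t))$ is bounded, because
the difference between the highest and lowest weights of each factor is constant, and
weight multiplicities are bounded by those of Verma modules.

Let $r(t)\leq r'(t)$ be the ranks of the bilinear form $\varphi_{\La(t)}(yy')$ on $\Y$ and on
$\U(\q_n)^{\ot k}$. The trace form of $\Ac$ is nondegenerate, so
$r'(t)=\dim\pi\Ac=\dim\Ac\pi$. If $r(t)=r'(t)$, then $\pi\Dc=\pi\Ac$ and $\Dc\pi=\Ac\pi$, whence
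$\Dc\supset\Ac\pi\Ac=\Ac$. So $r(t)=r'(t)$ if and only if $\Dc=\Ac$.

Consider those $t$ which take the $c$ groups of entries to positive integers, with each group
lying far above the previous ones and above the absolute values of the original integer entries.
They form a Zariski dense set, and for them $\La(t)$ is compatible.
By Lemma~\ref{lem:full}, $r=r'$ on this set. Each rank attains its maximum on a nonempty
Zariski open set. Hence $r(t)=r'(t)$ for generic $t$, in particular for some
$t\in\ZZ_{\geq0}^c$. For this $t$ the module $M(\La(t))$ is isotypic,
and $\La(t)$ is obtained from $\La$ by shifts.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All weights in this section are admissible. We first prove that $M(\la,\mu)$ is isotypic
if and only if $\la$ and $\mu$ are compatible, and then pass to $k$ factors.

Suppose that $A_\la\cup A_\mu$ is admissible and lies in one coset. List the entries of $\la$ and
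$\mu$ in decreasing order, omitting the nonzero entries common to both.
Write $+$ for each entry of $\la$ and $-$ for each entry of $\mu$. The result is the
\emph{word} of the pair. If both weights have zeros, we place all zeros of one weight before
all zeros of the other. Such a pair therefore has two words.

\subsection*{Sufficiency for two factors}

By Lemma~\ref{lem:int} we may assume that all entries are integers.

\begin{lem}\label{lem:word}
For integer pairs which satisfy {\rm(i)} and in which at most one weight has zeros,
whether $M(\la,\mu)$ is isotypic depends only on the word.
\end{lem}

\begin{proof}
Suppose that $\la$ has a zero; the case of $\mu$ follows by Lemma~\ref{lem:order}.
After shifts there are no entries $\pm1$. Then $e_0\mu=f_0\mu=\mu$, and $(e_0\la,\mu)$ has the
same word as $(\la,\mu)$. If $M(\la,\mu)$ is isotypic, so is $M(e_0\la,\mu)$. The converse follows
from Proposition~\ref{prop:sand}, since Corollary~\ref{cor:step} and
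Proposition~\ref{prop:one} give
\[
V(0)\ot M(e_0\la,\mu)\twoheadrightarrow M(\la,\mu)\hookrightarrow
L(e_0\la)\ot V(0)\ot L(\mu)\simeq M(e_0\la,\mu)\ot V(0).
\]
In this way we remove all zeros. We then make all entries positive by repeatedly raising the
largest negative entry. This is done by a shift or, if that entry is $-1$, by $f_0$, which is
undone by $e_0$. The word does not change.

Two positive pairs whose entries are in the same relative order are connected by shifts.
If $x>0$ is a common entry and $x+1$ belongs to just one weight, then $f_x$ interchanges their roles,
and $e_x$ undoes this. Hence any two positive pairs with the same word are connected
by reversible operations.
\end{proof}

Let $\la,\mu$ be compatible, with at most one of them having zeros. By (ii), the word has at most
three runs of equal letters. After interchanging the weights if necessary, it is
$(-)^p(+)^{p+q}(-)^q$, where $p,q\geq0$ and $c=n-p-q\geq0$.
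Take an admissible integer weight $\nu$ with $p+c$ positive and $q$ negative entries.
The module $M(0,\nu)=L(\nu)$ is irreducible, and the word of $(0,\nu)$ is $(-)^{p+c}(+)^n(-)^q$.
If $c>0$, choose a positive pair with this word in which the adjacent letters $-+$ represent entries
$x+1$ and $x$. The operation $f_x$ merges them into a common entry, and so deletes these two letters.
Doing this $c$ times, we conclude from Lemma~\ref{lem:word} that $M(\la,\mu)$ is isotypic.

The case where both weights have zeros is contained in the next lemma.

\begin{lem}\label{lem:chain}
If all weights in $\La$ have zeros and their sets of entries are totally ordered by inclusion,
then $M(\La)$ is isotypic.
\end{lem}

\begin{proof}
Use induction on the total number of nonzero entries. The module $L(0)$ is trivial, so we may
assume that all the weights are nonzero. They then have a common nonzero entry $x$.
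Twisting by $\omega$ if necessary, let $x>0$. If $x>1$, then $e_{x-1}$ transforms all the sets by
the same permutation $x\leftrightarrow x-1$, $-x\leftrightarrow1-x$, and $f_{x-1}$ undoes this.
So we may assume that $x=1$. Replace $1$ by $0$ in every weight. The new family $\La'$ satisfies the
hypothesis, and $f_0\La'=\La$. Now apply the induction hypothesis and Proposition~\ref{prop:move}.
\end{proof}

\subsection*{Necessity for two factors}

\begin{lem}\label{lem:obs}
Let $M(\la,\mu)$ be isotypic. Suppose that $\la-\ve_i$ and $\mu+\ve_j$ are admissible and
$\la_i(\la_i-1)=\mu_j(\mu_j+1)$. Then the constituent of $M(\la,\mu)$ embeds in
$M(\la-\ve_i,\mu+\ve_j)$, and $j\leq i$.
\end{lem}

\begin{proof}
For $z^2=\mu_j(\mu_j+1)$, Corollary~\ref{cor:step} gives homomorphisms
\[
L(\la)\ot L(\mu)\hookrightarrow L(\la-\ve_i)\ot V(z)\ot L(\mu)
\twoheadrightarrow L(\la-\ve_i)\ot L(\mu+\ve_j).
\]
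Their composition is nonzero, since the support of the image of $L(\la)$ in $V(z)$ is $V(z)$.
So the constituent embeds in the last module. In particular $\la+\mu$ is a weight of that
module, which forces $j\leq i$.
\end{proof}

\emph{Condition} (i). Suppose that $M(\la,\mu)$ is isotypic, with $a\in A_\la$ and $-a\in A_\mu$
for some $a\ne0$. If $2a\in\ZZ$, we may assume that $a>0$, and we choose the counterexample with
the least such $a$. We shall arrange, keeping the entries $\la_i=a$ and $\mu_j=-a$, that all
four weights $\la\pm\ve_i$ and $\mu\pm\ve_j$ are admissible.

Let $b$ be the largest element of $a+\ZZ_{>0}$ such that $b$ or $-b$ is an entry, if there is one.
The operations $f_b,f_{b+1},\dots$ carry the entries $b$ as far up as we wish. After that,
$e_b,e_{b+1},\dots$ carry the entries $-b$ far down; we stop before they affect the entries
already moved. Treating the remaining values of $b$ in decreasing order, we remove the entries
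$\pm(a+1)$. If $2a\notin\ZZ$, we remove $\pm(a-1)$ in the same way. Here we treat
$b\in a-\ZZ_{>0}$ in increasing order, using $e_{b-1},e_{b-2},\dots$ and $f_{b-1},f_{b-2},\dots$.
If $a=1/2$ or $a=1$, nothing more is needed.

If $2a\in\ZZ$ and $a>1$, we claim that there are no entries of absolute value less than $a$.
Suppose that $\la$ has one. Apply the $f_b$ with $b\in a+\ZZ$ and $-1<b\leq a-2$ until nothing
changes. The largest entry of $\la$ of absolute value less than $a$ is then $a-1$, since
otherwise one of these operations would change $\la$. By minimality, $1-a\notin A_\mu$. So
$f_{a-1}$ fixes $\la$ and raises the entry $-a$ of $\mu$ to $1-a$, contrary to minimality.
The same argument for $(\mu^*,\la^*)$ proves the claim for $\mu$.

Now Lemma~\ref{lem:obs} applies to both $(\la,\mu)$ and $(\mu,\la)$, and gives $i=j$.
So the highest weight space of the constituent of $M(\la,\mu)$ embeds in that of
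$M(\la-\ve_i,\mu+\ve_i)$. In the notation of \eqref{T2}, the operator $\eta_1\eta_2$ has square
$a^2$ and anticommutes with $\eta_1$. Hence the eigenvalues of $-T_{ii}^{(2)}$ on the first space are
$a(a+1)$ and $a(a-1)$, and both occur. On the second space they are
$(a-1)a$ and $(a-1)(a-2)$. This forces $a=1/2$. The embedding for $(\mu,\la)$ forces
$-a=1/2$ in the same way. This contradiction proves (i).

\medskip

\emph{Conditions} (ii) \emph{and} (iii). Suppose that $M(\la,\mu)$ is isotypic and one of these
conditions fails. Then all entries lie in one coset, and a word of the pair contains an
alternating subsequence of length four. For (iii), this subsequence consists of an element of
$A_\la\setminus A_\mu$, an element of $A_\mu\setminus A_\la$ and a zero of each weight, with the
zeros suitably ordered. Fix this word. A \emph{turn} is a pair of adjacent distinct letters.
Its \emph{height} is the number of pluses minus the number of minuses in the initial segment ending
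with its first letter. We make two claims.
\begin{itemize}
\item[(a)] A turn $+-$ has height at least $1$, and a turn $-+$ has height at most $-1$.
\item[(b)] Deleting the two letters of a turn gives a word of another pair with isotypic product.
\end{itemize}

By Lemma~\ref{lem:order} it suffices to consider a turn $+-$, representing entries $x$ and $y$.
We first arrange, without changing the word, that either $x=y+1$, or $x=y=0$ and there are
no entries $\pm1$. If $x=y=0$, shifts suffice. If there are no zeros, we make all real parts
positive, as in Section~\ref{sec:tr} and Lemma~\ref{lem:word}. If there are zeros, then $x$ and $y$
cannot have opposite signs. So, up to the symmetry $\omega$, we are left with the case
${\rm Re}\,x>{\rm Re}\,y\geq0$. As long as $x\ne y+1$, the number $x-1$ is either absent from both
weights or common to them. Applying $e_{x-1}$ or $f_{x-1}$, respectively,
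lowers the entry representing our letter $+$ and keeps the word.

Now write $x=\la_i$ and $y=\mu_j$, taking the last zero of $\la$ if $x=0$ and the first
zero of $\mu$ if $y=0$. By (i), the hypotheses of Lemma~\ref{lem:obs} hold. The height of the turn is
$i-j+1$, and (a) follows. For (b), apply $f_y$ if $y\ne-1$, and $e_0$ if $y=-1$.
This replaces $x$ and $y$ by a common nonzero entry and changes nothing else.

Our word has at least three turns. By symmetry, let the second one be $-+$, of height $-h$.
By (a), $h\geq1$ and both runs adjacent to this turn have more than $h$ letters.
Applying (b) at this turn $h$ times produces a turn of height $0$, contrary to (a).
Hence $\la$ and $\mu$ are compatible.

\subsection*{Any number of factors}

By the result for two factors and Proposition~\ref{prop:move}, the operations $e_a$ and $f_a$
preserve compatibility. By Lemma~\ref{lem:order}, the products of a compatible family
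taken in different orders generate and cogenerate one another.

Let $\La$ be compatible. We show by induction on $k$ that $M(\La)$ is isotypic; then
$L(\La)$ is irreducible by Lemma~\ref{lem:full}. In view of Lemmas~\ref{lem:int}
and~\ref{lem:chain}, we may assume that all entries are integers and that some member $\la$ of
$\La$ has no zeros. Both properties are preserved by the $f_a$.

We claim that if $M(f_a\La)$ is isotypic, then so is $M(\La)$. Indeed,
$M(e_a\La)=M(e_af_a\La)$ is then isotypic too. The weight $\la$ is fixed by $e_a$ or $f_a$, so after
twisting by $\omega$ if necessary we may assume that $e_a\la=\la$.
Let $S$ be the constituent of $M(e_a\La)$. Let $\La'$ consist of the other members of $\La$, and put
$N=M(\La')$ and $N^-=M(e_a\La')$. Twisting \eqref{UM} by $\omega$ gives an embedding
\[
N^-\hookrightarrow\big(V(-z)^\omega\big)^{\ot m}\ot N
\]
for some $m$. By Lemma~\ref{lem:pair} there is a nonzero homomorphism $U\ot N^-\to N$, where
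$U=V(z)^{\ot m}$. Applying $\sigma$ to the same homomorphism for the reversed family gives
a nonzero homomorphism $N\to N^-\ot U$. The module $N$ is isotypic by induction. So it is
generated by $U\ot N^-$ and cogenerated by $N^-\ot U$. Therefore $N\ot L(\la)$ is generated by
$U\ot S$, and $L(\la)\ot N$ is cogenerated by $S\ot U$. Hence $M(\La)$ has both properties, and
the claim follows from Proposition~\ref{prop:sand}.

Choose an integer $K$ greater than $n$ and than the absolute values of all entries. Apply
$f_0,\dots,f_{K-1}$ until nothing changes. Every weight then becomes $(K,K-1,\dots,K-n+1)$, because
any other admissible integer weight with entries in $[-K,K]$ is changed by one of these operations.
The same final family is reached from $k$ zero weights. So its product is isotypic by
Proposition~\ref{prop:move}, and the claim shows that $M(\La)$ is isotypic.

Conversely, let $L(\La)$ be irreducible over $\Y$. Then $M(\La)$ has no proper nonzero
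$\Y$-submodule which is stable under
\[
\End_{\Ac}M(\La)=\bigotimes_r\End_{\q_n}L(\la^{(r)}).
\]
If the product of two adjacent factors were not isotypic, replacing it by an isotypic
component of its socle would give such a submodule. Hence adjacent weights are compatible.
Let $\La'$ be obtained by interchanging two of them. By Lemma~\ref{lem:order}, $M(\La')$ is isotypic
with constituent $L(\La)$. Its submodule $L(\La')$ has the same dimension as $L(\La)$, and so is
irreducible. We may thus make any two weights adjacent, which shows that $\La$ is compatible.
Theorem~\ref{thm:main} is proved. \qed

\section{Induction products for the affine Sergeev algebra}

The Sergeev algebra ${\rm Ser}_d$ is the semidirect product of the symmetric group with the
Clifford algebra on $d$ generators. The degenerate affine Sergeev algebra $H_d$ of \cite{N97}
is generated by ${\rm Ser}_d$ and commuting even elements $x_1,\dots,x_d$.
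There is a homomorphism $H_d\to{\rm Ser}_d$ which is identical on ${\rm Ser}_d$ and kills $x_1$.
The irreducible ${\rm Ser}_d$-module labeled by a strict partition $\la$ of $d$ thus becomes an
\emph{evaluation module} $D(\la)$ over $H_d$. The \emph{reduced induction product} of several such
modules is the module induced from an irreducible summand of their outer tensor product.

\begin{cor}\label{cor:ser}
The reduced induction product of $D(\la^{(1)}),\dots,D(\la^{(k)})$ is irreducible if and only
if the sets of parts of the partitions $\la^{(r)}$ are totally ordered by inclusion.
\end{cor}

\begin{proof}
Take $n$ greater than the total size of the partitions. We use the functor $\mathcal F$ from
$H_d$-modules to $\Y(\q_n)$-modules constructed in \cite[Section~5]{N99}, which extends the
duality of Sergeev~\cite{S}. It is exact, and for $n\geq d$ it takes irreducible modules to irreducible
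modules. It takes induction products to tensor products, and the irreducible $H_1$-module
with $x_1^2=z^2$ to $V(z)$. The algebra $H_d$ has an automorphism which sends $x_p$ to $-x_{d+1-p}$
and conjugates ${\rm Ser}_d$ by the longest permutation. Composing with it if necessary,
we may assume that $\mathcal F$ reverses the order of factors.

We check by induction that $\mathcal F D(\la)\simeq L(\la)$. Let $\nu=\la-\ve_i$ be a strict partition.
By the branching rule \cite{N97}, $D(\la)$ is a quotient of the induction product of $D(\nu)$ and the
irreducible $H_1$-module with $x_1^2=z^2=\nu_i(\nu_i+1)$. So $\mathcal FD(\la)$ is an irreducible
quotient of $V(z)\ot L(\nu)$. It is $L(\la)$ by Proposition~\ref{prop:sand} and
Corollary~\ref{cor:step}.

Like $L(\la)$, the module $D(\la)$ has an odd automorphism exactly when $\la$ has an odd number
of parts \cite{S}. Hence the reduced induction product has the same length as $L(\La)$.
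All weights in $\La$ have zeros and no negative entries, so compatibility reduces to condition~(iii).
\end{proof}

\end{document}
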